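\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\osc}{osc}

\title[Trigonometric series with random signs]{Dimension of graphs of trigonometric series with random signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the series
$$f(x)=\sum_{n=1}^\infty \eps_na_n\cos(b_nx+\theta_n)$$
with independent random signs $\eps_n$, separated frequencies $b_n$, arbitrary phases, and coefficients subject only to $\sum a_n^2b_n^{2\beta}<\infty$ for some $\beta>0$. Let $\sigma(\delta)^2=\sum a_n^2\min(1,b_n\delta)^2$. We show that almost surely the graph of $f$ has Hausdorff dimension $2-\limsup_{\delta\to0}\log\sigma(\delta)/\log\delta$, that the lower limit gives its packing dimension, and that the occupation measure of $f$ has dimension one. This determines the dimension of the graph of every H\"older continuous Rademacher Fourier series.
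\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following problem: find the Hausdorff dimension of the graph of a trigonometric series from the sizes of its coefficients, when their signs are chosen at random.

Most of the work on dimensions of such graphs concerns the Weierstrass function $\sum a^n\cos(b^nx)$, $1/b<a<1$. Hunt \cite{Hunt} obtained the value $2+\log a/\log b$ in 1998, after inserting independent uniform phases. For integer $b$ the randomness was removed by Bara\'nski, B\'ar\'any and Romanowska \cite{BBR} for $a$ close to $1$, and by Shen \cite{Shen} for all $a$; see also Ren and Shen \cite{RS}. Real $b$ was treated recently by Iuzhakov (see the account in \cite{Liu}) and by Liu \cite{Liu}. Bara\'nski \cite{Bar} computed the dimension for rapidly growing frequencies. All these results use the special form of the series.

For more general frequencies the known results concern continuous randomizations. Gaussian processes and series were studied by Orey \cite{Orey} and Kahane \cite[Chapter 14]{Kah}, and random wavelet series by Roueff \cite{Rou}. In 2026 Lai, Lau and Zhang \cite{LLZ} considered series with independent uniform phases. As in \cite{Kah}, their bounds involve an upper and a lower decay index of blocks of coefficients, and they give the dimension when the two indices agree.

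Random signs are the most classical randomization of a Fourier series, and they serve as a model for arithmetic coefficients \cite{CH}. Their modulus of continuity, and hence an upper bound for the dimension, has long been known \cite[Chapter 7]{Kah}. The usual lower bound comes from an energy integral and needs the law of $f(x)-f(y)$ to be well spread at all small scales. For signs this can fail: an increment of $\sum\pm a^n\cos(b^nx)$ takes its values in a set of dimension at most $\log2/\log(1/a)$. To our knowledge no general formula has been available. We prove one, with no lacunarity or regularity assumption.

\begin{thmA}
Let $f(x)=\sum_{n\ge1}\eps_na_n\cos(b_nx+\theta_n)$, where
\begin{enumerate}
\item the $\eps_n$ are independent and equal to $\pm1$ with probability $1/2$,
\item $b_1>0$ and $\inf_n(b_{n+1}-b_n)>0$,
\item the $\theta_n$ are arbitrary real numbers,
\item the $a_n$ are real and $0<\sum a_n^2b_n^{2\beta}<\infty$ for some $\beta>0$.
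\end{enumerate}
Put
$$\sigma(\delta)=\Big(\sum_na_n^2\min(1,b_n\delta)^2\Big)^{1/2},$$
and let $\alpha^+$ and $\alpha^-$ be the upper and lower limits of $\log\sigma(\delta)/\log\delta$ as $\delta\to0$. Then almost surely, over every compact interval of positive length,
\begin{align*}
\dim_H\graph f&=\underline{\dim}_B\graph f=2-\alpha^+,\\
\dim_P\graph f&=\overline{\dim}_B\graph f=2-\alpha^-.
\end{align*}
\end{thmA}

\begin{rem}
For $b_n=n$, Parseval's identity shows that \textnormal{(4)} holds whenever $f$ is non-zero and H\"older continuous for some choice of signs.
\end{rem}

The lower bounds come from a statement about measures. Fix a compact interval $J$ of positive length. Let $\nu$ be the image of normalized Lebesgue measure on $J$ under $x\mapsto(x,f(x))$. Let $\mu$ be its image under $f$, that is, the occupation measure.

\begin{thmB}
Under the assumptions of Theorem A, almost surely, for Lebesgue almost every $x\in J$,
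$$\nu\big(B((x,f(x)),\delta)\big)=\frac{\delta^{2+o(1)}}{\sigma(\delta)},\qquad \mu\big(B(f(x),\delta)\big)=\delta^{1+o(1)}\qquad(\delta\to0).$$
\end{thmB}

Since the amplitudes and phases are arbitrary, every symmetric randomization is covered as well.

\begin{corC}
Let $(b_n)$ satisfy \textnormal{(2)}. Let $X_n$ be independent complex random variables such that $X_n$ and $-X_n$ have the same law and $a_n=|X_n|$ almost surely satisfies \textnormal{(4)}. Then Theorems A and B hold for $\sum\operatorname{Re}(X_ne^{ib_nx})$, with $\sigma$ computed from $a_n=|X_n|$.
\end{corC}

The main step of the proof is as follows. On a short interval, reversing the signs of all sufficiently low frequencies adds an almost linear function to $f$ and preserves its law. Suppose that the occupation measure is rough at resolution $r$. By comparing the two functions we show that many binary digits of $x$ can then be guessed from the value of $f(x)$ known to precision $r$. A count shows that this is impossible when the slopes of the partial sums grow. When they do not grow, $f$ is locally almost linear and the occupation measure is not rough.

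Several ingredients have precedents. Viewing low frequencies as a slope goes back to Ledrappier \cite{Led} and is central in \cite{RS}. The principle that very few slopes suffice when they can be compared over many scales appears in the projection theorems of Orponen \cite{Orp} and Wu \cite{Wu}. The representation of the score as a conditional expectation is classical \cite{Bla}. Section 4 is a version of the local entropy averages of Hochman and Shmerkin \cite{HS}; compare \cite[Theorem 3.1]{Liu}. Lemma \ref{spread} is a weak relative of a theorem of Nazarov, Nishry and Sodin \cite{NNS}.

Section 2 contains estimates on the size of random trigonometric sums. Section 3 derives Theorem A from Theorem B. Section 4 reduces Theorem B to a proposition about finite sums, which is proved in Section 5. Section 6 gives the proof of Corollary C and examples.

\section{Preliminaries}

After a change of variable and a normalization we may assume that $J=[0,1]$, $\sigma(1)=1$ and $\beta\le1$. The function $\sigma(\delta)$ is nondecreasing, $\sigma(\delta)/\delta$ is nonincreasing, and
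\begin{equation}\label{sig}
\delta\le\sigma(\delta)\le C\delta^\beta\qquad(0<\delta\le1).
\end{equation}
We write $\leb$ for Lebesgue measure and $\|\cdot\|$ for the supremum norm on $[0,1]$. In probabilistic statements $x$ is uniform on $[0,1)$ and independent of the signs. The half-open dyadic interval of length $2^{-u}$ containing $x$ is denoted by $I_u(x)$. For an interval $I$ put
$$\rho_I(g)=\Big(|I|^{-2}\int_I\int_I|g(y)-g(y')|^2\,dy\,dy'\Big)^{1/2},\qquad\rho=\rho_{[0,1]}.$$
Constants $C$ may change from line to line. In statements about $f$ they may depend on $(a_n)$, $(b_n)$ and $\beta$. Otherwise they are absolute, unless a dependence is indicated.

We use three known inequalities. Let $p(y)=\sum_{j=1}^mc_je^{i\lambda_jy}$ with real $\lambda_j$. The Tur\'an--Nazarov inequality \cite{Naz} says that $\sup_I|p|\le(C|I|/\leb(E))^{m-1}\sup_E|p|$ for every interval $I$ and every $E\subset I$ of positive measure. Consequently, for $0<\zeta\le1$ and $y\in\R$,
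\begin{equation}\label{TN}
\Prob\big(|p(x)|<(\zeta/C)^{m-1}\|p\|\big)\le\zeta,\qquad|p(y)|\le\big(C(1+|y|)\big)^{m-1}\|p\|.
\end{equation}
If the $\lambda_j$ are $d$-separated, Ingham's inequality \cite{Ing} gives $\sum|c_j|^2\le C(d)\int_0^{4\pi/d}|p|^2$. With \eqref{TN} this yields
\begin{equation}\label{Ing}
\Big(\sum|c_j|^2\Big)^{1/2}\le C(d)^m\|p\|.
\end{equation}
Finally, Esseen's form of the Kolmogorov--Rogozin inequality \cite{Ess} gives, for real square summable $z_i$ and $r>0$,
\begin{equation}\label{KR}
\sup_{y\in\R}\Prob\Big(\Big|\sum\eps_iz_i-y\Big|\le r\Big)\le C\Big(\sum\min(1,z_i^2/r^2)\Big)^{-1/2}.
\end{equation}

For $u\in\Z$ let $f_u$ be the sum of the terms of $f$ with $b_n\le2^u$. The first lemma is the standard Salem--Zygmund estimate.

\begin{lemma}\label{unif}
Almost surely the series converges locally uniformly, and for all large $u$
$$\|f-f_u\|+2^{-u}\|f_u'\|+4^{-u}\|f_u''\|\le u\,\sigma(2^{-u}).$$
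\end{lemma}

\begin{proof}
Consider a sum with random signs, frequencies among the $b_n\le2^j$, and coefficients of $\ell^2$ norm $A$. It has at most $C2^j$ terms, so its derivative is at most $C4^jA$. Hoeffding's inequality at $4^j$ equally spaced points shows that its supremum norm is at most $C\sqrt jA$, outside an event of probability $8^{-j}$.

Apply this to $2^{-u}f_u'$, $4^{-u}f_u''$ and $f_{\lceil2u/\beta\rceil}-f_u$, for which $A\le\sigma(2^{-u})$. Apply it also to the at most $C2^j$ initial segments of $f_j-f_{j-1}$, for which $A\le C2^{-\beta j}$. Since $\sum_{j>2u/\beta}\sqrt j\,2^{-\beta j}\le C2^{-u}$, the Borel--Cantelli lemma and \eqref{sig} give the claim on $[0,1]$. The same proof gives convergence on every other unit interval.
\end{proof}

\begin{lemma}\label{head}
Let $g=\sum\eps_ig_i$, where $g_i(y)=c_i\cos(\lambda_iy+\phi_i)$, $\lambda_i\ge0$ and $\sum\|g_i\|^2<\infty$. For $m\ge2$ let $h$ be the sum of the $m$ terms $\eps_ig_i$ of largest norm, or of all terms if there are fewer. Let $\tau^2$ be the sum of $\|g_i\|^2$ over the other terms. Then with probability at least $1-Cm^{-1/4}$,
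$$\|h\|+\tau\le(Cm)^{Cm}|g(x)|.$$
\end{lemma}

\begin{proof}
Suppose first that $\tau>0$. Put $r=\tau/\sqrt m$ and $q_i=\min(1,\|g_i\|^2/r^2)$. Then $\sum q_i\ge m$. Indeed, either the $m$ largest norms are all at least $r$, or all the other norms are smaller than $r$ and contribute $\tau^2/r^2=m$.

Let $\zeta=m^{-1/4}$. By \eqref{TN}, $\Prob(|g_i(x)|<\zeta\|g_i\|)\le C\zeta$. By Markov's inequality, outside a set of $x$ of measure $C\zeta$, the indices with $|g_i(x)|\ge\zeta\|g_i\|$ carry at least half of $\sum q_i$. For such $x$ we have $\sum\min(1,g_i(x)^2/r^2)\ge\zeta^2m/2$. Hence \eqref{KR} gives $\tau\le\sqrt m|g(x)|$ with probability at least $1-Cm^{-1/4}$. This also holds if $\tau=0$.

By Chebyshev's inequality and \eqref{TN}, each of the bounds $|g(x)-h(x)|\le\sqrt m\,\tau$ and $\|h\|\le(Cm)^{2m}|h(x)|$ fails with probability at most $1/m$. The three bounds together prove the lemma.
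\end{proof}

\begin{lemma}\label{spread}
For all integers $u\ge0$ and $m\ge2$,
$$\Prob\big(\rho_{I_u(x)}(f)<(Cm)^{-Cm}\sigma(2^{-u})\big)\le Cm^{-1/4}.$$
\end{lemma}

\begin{proof}
Let $\delta=2^{-u}$ and $\zeta=m^{-1/4}$, and let $y$ be uniform on $[-\delta,\delta]$ and independent of the rest. As a series in $x$, the difference $f(x+y)-f(x)$ has amplitudes $c_n=2a_n\sin(b_ny/2)$. We have $\Prob(|\sin(b_ny/2)|<\zeta\min(1,b_n\delta))\le C\zeta$. Markov's inequality, used as above, gives $\sum c_n^2\ge\zeta^2\sigma(\delta)^2$ outside a set of $y$ of probability $C\zeta$.

Fix such a $y$ and apply Lemma \ref{head}. The norm of the $n$th term is comparable to $|c_n|$, and the frequencies $\pm b_n$ are separated. So \eqref{Ing} gives $\|h\|+\tau\ge C^{-m}(\sum c_n^2)^{1/2}$. Thus $|f(x+y)-f(x)|\ge r:=(Cm)^{-Cm}\sigma(\delta)$ with probability at least $1-C\zeta$.

If $x'$ is uniform on $I_u(x)$, the density of $(x,x'-x)$ is at most twice that of $(x,y)$. Hence $\Prob(|f(x')-f(x)|<r)\le C\zeta$. Given signs and an interval $I=I_u(x)$ with $\rho_I(f)<r/2$, this event has conditional probability at least $3/4$. The lemma follows.
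\end{proof}

\section{Dimension of the graph}

It suffices to prove Theorem A for each interval with rational endpoints, and hence for $[0,1]$.

\subsection{Upper bound}
By Lemma \ref{unif}, almost surely for large $N$ the oscillation of $f$ on each interval of length $2^{-N}$ in $[0,1]$ is at most $2N\sigma(2^{-N})$. So the graph meets at most
\begin{equation}\label{cover}
CN4^N\sigma(2^{-N})
\end{equation}
dyadic squares of side $2^{-N}$. This gives $\underline{\dim}_B\graph f\le2-\alpha^+$ and $\overline{\dim}_B\graph f\le2-\alpha^-$.

\subsection{Lower bound}
By Theorem B, the lower and upper local dimensions of $\nu$ equal $2-\alpha^+$ and $2-\alpha^-$ at $\nu$-almost every point. Therefore $\dim_H\graph f\ge2-\alpha^+$ and $\dim_P\graph f\ge2-\alpha^-$; see \cite[Proposition 2.3]{Fal}. Since $\dim_H\le\underline{\dim}_B$ and $\dim_P\le\overline{\dim}_B$, Theorem A follows.

\section{Proof of Theorem B}

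The proof rests on the next proposition. It is uniform in all parameters, and the frequencies in it need not be separated.

\begin{prop}\label{main}
For every $\gamma\in(0,1)$ there is $U_0$ with the following property. Let $U\ge U_0$ be an integer, let $2^{-U}\le r\le1$, and let
$$\Phi(y)=c_0y+\sum_{i\ge1}\eps_ic_i\cos(\lambda_iy+\phi_i),\qquad0<\lambda_i\le2^U,$$
be a finite sum with real parameters. Then
$$\Prob\Big(\leb\{y\in[0,1]:|\Phi(y)-\Phi(x)|<r\rho(\Phi)\}>2^{\gamma U}r\Big)\le\gamma.$$
\end{prop}

We assume it for now. For intervals $I$ and $Z$ write
$$\pi(I,Z)=|I|^{-1}\leb\{y\in I:f(y)\in Z\}.$$

\begin{lemma}\label{chain}
Fix $\gamma\in(0,1)$ and let $N$ run through the numbers $\lfloor(1+\gamma)^j\rfloor$. Let $u_0=0$ or $u_0=N$, and let $Z$ be the dyadic interval of length $2^{-N}$ containing $f(x)$. Then almost surely, for all large $N$,
$$\pi(I_{u_0}(x),Z)\le2^{C\gamma N}\,2^{-N}/\sigma(2^{-u_0}),$$
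where $C$ does not depend on $\gamma$.
\end{lemma}

\begin{proof}
Negative powers of $N$ are summable along our sequence. By the Borel--Cantelli lemma we may therefore discard events of probability $O(N^{-1/16})$.

Put $L=\lfloor\sqrt N\rfloor$, $u_k=u_0+kL$ and $\sigma_k=\sigma(2^{-u_k})$, and for $k\ge0$ put $J_k=I_{u_k}(x)$. Let $K\ge0$ be the last index with $\sigma_K\ge2^{-N}$. Then
$$2^{-L}\le\sigma_{k+1}/\sigma_k\le1,\qquad\sigma_K<2^{L-N},\qquad K\le CL,$$
the last bound by \eqref{sig}.

For $0\le k<K$ let $\Phi_k$ be obtained from $f_{u_{k+1}}$ by replacing its part $f_{u_{k-1}}$ with the tangent line of that part at the left endpoint of $J_k$. We have $4^{-L}\sigma_{k-1}\le\sigma_{k+1}$. So Lemma \ref{unif} gives, almost surely for large $N$,
\begin{equation}\label{appr}
\sup_{J_k}|f-\Phi_k|\le N^2\sigma_{k+1}\quad(k<K),\qquad\osc_{J_k}f\le N^2\sigma_k\quad(k\le K).
\end{equation}

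\emph{Exceptional indices.} Put $r_k=\min(1,2^{2\gamma L}\sigma_{k+1}/\sigma_k)$. Call $x'\in J_k$ heavy if
$$\leb\{y\in J_k:|\Phi_k(y)-\Phi_k(x')|<r_k\rho_{J_k}(\Phi_k)\}>2^{\gamma L}r_k|J_k|.$$
Let $E_k$ be the event that every point of $J_{k+1}$ is heavy. Let $\mathcal F_k$ be generated by $J_k$ and the signs with $b_n\le2^{u_{k-1}}$. Then $E_k\in\mathcal F_{k+2}$. Conditionally on $\mathcal F_k$, Proposition \ref{main} with $U=L$ applies to $\Phi_k$ rescaled to $[0,1]$. Hence $\Prob(E_k\mid\mathcal F_k)\le\gamma$.

The variables $\mathbf 1_{E_k}-\Prob(E_k\mid\mathcal F_k)$ are orthogonal when their indices differ by at least $2$. So their sum has variance at most $3K$. Outside an event of probability $O(N^{-1/2})$, at most $\gamma K+\gamma L$ of the $E_k$ occur.

Let $E_k'$ be the event $\rho_{J_k}(f)<2^{-\gamma L}\sigma_k$. Lemma \ref{spread} with $m=\lfloor\sqrt L\rfloor$ gives $\Prob(E_k')\le CN^{-1/16}$ for large $N$. Outside an event of probability $O(N^{-1/16})$, at most $\gamma L$ of the $E_k'$ occur. Call $k$ exceptional if $E_k$ or $E_k'$ occurs. We may assume that there are at most $C\gamma L$ exceptional indices.

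\emph{One step.} Let $Z_k$ be the dyadic interval containing $f(x)$ whose length lies in $(\sigma_k/2,\sigma_k]$. We claim that for non-exceptional $k$
\begin{equation}\label{step}
\pi(J_k,Z_{k+1})\le2^{3\gamma L}\sigma_{k+1}/\sigma_k.
\end{equation}
This is trivial if $r_k=1$. Otherwise $\sigma_{k+1}<2^{-2\gamma L}\sigma_k$, and \eqref{appr} gives $\rho_{J_k}(\Phi_k)\ge2^{-\gamma L-1}\sigma_k$. Thus $r_k\rho_{J_k}(\Phi_k)>4N^2\sigma_{k+1}$. Choose $x'\in J_{k+1}$ which is not heavy. If $y\in J_k$ and $f(y)\in Z_{k+1}$, then $|\Phi_k(y)-\Phi_k(x')|\le4N^2\sigma_{k+1}$ by \eqref{appr}. This proves \eqref{step}.

The set $f(J_k)$ meets at most $CN^2$ dyadic intervals of length $|Z_k|$. Hence $\pi(J_k,Z_k)\ge N^{-4}$ for all $k<K$, outside a set of $x$ of measure $CKN^{-2}$. Put
$$Q_k=\frac{\pi(J_k,Z_{k+1})}{\pi(J_k,Z_k)},\qquad Q_k'=\frac{\pi(J_0,Z_{k+1})}{\pi(J_0,Z_k)}.$$
For non-exceptional $k$ we get $Q_k\le2^{4\gamma L}\sigma_{k+1}/\sigma_k$. For every $k$ we have $Q_k\le1\le2^L\sigma_{k+1}/\sigma_k$. Therefore $\prod_{k<K}Q_k\le2^{C\gamma N}\sigma_K/\sigma_0$.

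\emph{Comparison of the products.} Fix the signs. The partitions of $[0,1)$ according to $(J_k,Z_k)$ refine as $k$ grows, and $Q_k'/Q_k$ is determined by $(J_{k+1},Z_{k+1})$. The number $Q_k$ is the conditional probability of $Z_{k+1}$ given $(J_k,Z_k)$. So $\E(Q_k'/Q_k\mid J_k,Z_k)\le1$, and $\int\prod_{k<K}(Q_k'/Q_k)\,dx\le1$. Outside a set of measure $1/N$ we obtain
$$\pi(J_0,Z)\le\pi(J_0,Z_K)\le\prod_{k<K}Q_k'\le N\prod_{k<K}Q_k\le N2^{C\gamma N}2^{L-N}/\sigma_0,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $D_N(z)$ be the dyadic square of side $2^{-N}$ containing $z$. By Fubini's theorem and Lemma \ref{chain} with $u_0=N$, almost surely for $\nu$-almost every $z$,
$$\nu(D_N(z))\le2^{C\gamma N}4^{-N}/\sigma(2^{-N})$$
for all large $N=\lfloor(1+\gamma)^j\rfloor$. A ball of radius $2^{-N}$ lies in nine adjacent squares. So the set where $\nu(B(z,2^{-N}))>N^2\nu(D_N(z))$ has $\nu$-measure at most $9N^{-2}$. By the Borel--Cantelli lemma and monotonicity in the radius, $\nu(B(z,\delta))\le\delta^{2-C\gamma}/\sigma(\delta)$ for all small $\delta$. Let $\gamma\to0$ along a sequence.

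For the reverse inequality, \eqref{cover} shows that the squares of mass less than $N^{-3}4^{-N}/\sigma(2^{-N})$ have total mass at most $CN^{-2}$. The Borel--Cantelli lemma applies again.

The proof for $\mu$ is the same. One takes $u_0=0$ and uses that $f([0,1])$ meets $O(2^N)$ dyadic intervals of length $2^{-N}$.
\end{proof}

\section{Proof of Proposition \ref{main}}

We first study sums of smooth functions with random signs. The trigonometric structure is used only in Subsection \ref{group}.

\subsection{Admissible sums and Fisher information}

\begin{defi}
An admissible sum of order $U$ is a finite sum $F=\sum_j\eps_jg_j$ with deterministic real $g_j\in C^2[0,1]$, together with integers $0\le k_j\le U$ and weights $w_j\ge0$, not all zero, such that
$$\|g_j^{(i)}\|\le w_j2^{(i-1)k_j}\qquad(i=0,1,2).$$
For integers $u\ge0$ we put
$$F_u=\sum_{k_j\le u}\eps_jg_j,\qquad s_u^2=\sum_{k_j\le u}w_j^2,\qquad S_u^2=\sum_jw_j^24^{\min(0,u-k_j)},$$
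and $v(u)=\log_2S_u$, $n(u)=u-v(u)$.
\end{defi}

Thus $2^{v(u)}$ measures the slope of $F$ at scale $2^{-u}$, and $2^{-n(u)}$ measures its oscillation. Indeed,
\begin{equation}\label{incr}
\E|F(y)-F(y')|^2\le4\cdot4^{-n(u)}\qquad\text{if }|y-y'|\le2^{-u}.
\end{equation}
The definition gives
\begin{equation}\label{rec}
S_{u+1}^2-S_u^2=3(S_u^2-s_u^2).
\end{equation}
So $v$ and $n$ have increments in $[0,1]$, and $s_u^2/S_u^2=\frac43(1-4^{n(u)-n(u+1)})$. By concavity, for $\gamma\in(0,1)$,
\begin{equation}\label{active}
n(u+1)-n(u)\ge\gamma\quad\Longrightarrow\quad s_u\ge\gamma S_u.
\end{equation}
Also $n(2U)\ge n(0)+U$, because $v$ is constant for $u\ge U$.

Fix a sequence $\eta=(\eta_i)_{i\ge1}$ in $(0,1]$. We call $u$ \emph{regular} if
$$\Prob(|F_u'(x)|<\eta_is_u)\le2^{-i}\qquad\text{for all }i\ge1.$$

Let $\xi$ be an independent Cauchy variable, with density $\kappa(y)=1/(\pi(1+y^2))$. Note that $|\kappa'|\le\kappa$, $|\kappa''|\le2\kappa$ and $|\kappa'''|\le C\kappa$. For $t\in\R$ put $\delta=2^{-t}$ and $W=F(x)+\delta\xi$. Given the signs and $I_u(x)$, the density of $W$ is
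$$p_u(w)=2^u\int_{I_u(x)}\frac1\delta\,\kappa\Big(\frac{w-F(y)}\delta\Big)\,dy.$$
Let $\mathcal G_u$ be generated by the signs, $I_u(x)$ and $W$. By Bayes' formula,
\begin{align*}
A_u&:=\delta\,p_u'(W)/p_u(W)=\E\big((\kappa'/\kappa)(\xi)\mid\mathcal G_u\big),\\
D_u&:=\delta^2p_u''(W)/p_u(W)=\E\big((\kappa''/\kappa)(\xi)\mid\mathcal G_u\big).
\end{align*}
These are martingales with $|A_u|\le1$, $|D_u|\le2$ and $\E D_u=0$. We measure the roughness of the occupation measure at resolution $\delta$ by the normalized Fisher information
$$\varphi(t)=\E A_0^2\in[0,1].$$

The process
$$B_u=A_u^2-D_u=-\delta^2(\log p_u)''(W)$$
is a submartingale with $|B_u|\le3$ and $\E B_0=\varphi(t)$. For $\gamma\in(0,1)$ let $G$ be the event that $B_u>\gamma$ for all $u\ge0$. Stopping at the first $u$ with $B_u\le\gamma$ gives
\begin{equation}\label{stop}
\varphi(t)\le\gamma+3\Prob(G).
\end{equation}
In the next three lemmas the constants do not depend on $F$ or $t$.

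\subsection{Almost linear scales}

\begin{lemma}\label{lin}
Given $\gamma$ and $\eta$, there are an integer $q\ge1$ and $c>0$ with the following property. If $u\ge q$, $u-q$ is regular and $v(u)-v(u-q)\le c$, then $\varphi(t)\le\gamma$ for all $t\in[n(u),n(u+1)]$.
\end{lemma}

\begin{proof}
Take $q=3q'$, and put $k=u-q$ and $l=u-q'$. For small $c$, the number $\delta$ is within a factor $2$ of $2^{-u}S_k$. Moreover \eqref{rec} gives $s_k\ge S_k/2$ and $S_l^2-s_k^2\le CcS_k^2$.

Let $T(y)=F(x)+F_k'(x)(y-x)$. Fix $x$ and $y\in I_l(x)$. We use the second derivatives of the terms with $k_j\le k$ and the oscillations of the other terms. Averaging over the signs gives
$$\frac{\E|F(y)-T(y)|}\delta\le\frac{s_k2^{k-2l}+2^{1-l}(S_l^2-s_k^2)^{1/2}}\delta\le C\big(2^{-q'}+2^{q'}\sqrt c\big).$$
Define $\tilde p$ like $p_l$, with $T$ in place of $F$. Then $\delta\|p_l'-\tilde p'\|_{L^1}$ is at most $\|\kappa''\|_{L^1}$ times the average of $|F-T|/\delta$ over $I_l(x)$. The density $\tilde p$ is the convolution of a Cauchy density with the uniform law on an interval of length $2^{-l}|F_k'(x)|$. Hence
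$$\delta\|\tilde p'\|_{L^1}\le\min\big(1,2^{l+1}\delta/|F_k'(x)|\big).$$
Since $k$ is regular, for every $i$ we get
$$\varphi(t)\le\E|A_0|\le\E|A_l|=\E\,\delta\|p_l'\|_{L^1}\le2^{-i}+C2^{-q'}/\eta_i+C2^{q'}\sqrt c.$$
Choose first $i$, then $q'$, and then $c$.
\end{proof}

\subsection{Reversing the low frequencies}

\begin{lemma}\label{flip}
Given $\gamma$, $\eta$ and $\zeta=2^{-i}$, there is $\ell_0\in(0,1)$ such that for every $\ell_1\in(0,\ell_0)$ there is an integer $m\ge1$ with the following property. Suppose that $k$ is regular, $u\ge k+m$, and
\begin{gather}
\ell_1\le2^{t-u}s_k\le\ell_0,\label{match}\\
\E|A_{u+m}-A_u|+\E|D_{u+m}-D_u|\le2^{-m}.\label{stable}
\end{gather}
Then there is a $\mathcal G_u$-measurable guess for the $(u+1)$st binary digit of $x$ such that
$$\Prob(G\text{ occurs and the guess is wrong})\le5\zeta.$$
\end{lemma}

\begin{proof}
Put $\ell=2^{t-u}s_k$ and $Y=-2F_k/\delta$. The function $F^*=F+\delta Y$ arises by reversing the signs with $k_j\le k$, so it has the same law as $F$. We mark with a star the objects built from $F^*$ and the same $x$ and $\xi$. They also satisfy \eqref{stable}.

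Let $\omega$ be the oscillation of $Y$ on $I_{u+m}(x)$. It is at most the integral of $|Y'|$ over this interval, so $\E\omega\le2\ell2^{-m}$. For $y$ in this interval, the arguments $(W^*-F^*(y))/\delta$ and $(W-F(y))/\delta$ differ by $|Y(x)-Y(y)|\le\omega$. A shift of the argument by at most $\omega\le1$ changes each of $\kappa,\kappa',\kappa''$ by at most $C\omega\kappa$. Therefore
$$|A^*_{u+m}-A_{u+m}|+|D^*_{u+m}-D_{u+m}|\le C\omega,$$
and for $\omega>1$ this holds by boundedness. Using \eqref{stable} for both $F$ and $F^*$, we get
\begin{equation}\label{close}
\E|A_u^*-A_u|+\E|B_u^*-B_u|\le C2^{-m}.
\end{equation}

Let $x_0$ be the left endpoint of $I_u(x)$ and let $z=Y(x)-Y(x_0)$. Then $\E z^2\le4\ell^2$. The function
$$\psi(a)=\delta\,(\log p_u^*)'\big(W+\delta Y(x_0)+\delta a\big)$$
is $\mathcal G_u$-measurable. It satisfies $|\psi''|\le C$, $\psi(z)=A_u^*$ and $\psi'(z)=-B_u^*$. Thus $|\psi(0)-A_u^*-zB_u^*|\le Cz^2$. Since $|z(B_u^*-B_u)|\le z^2+6|B_u^*-B_u|$, it follows from \eqref{close} that
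$$\E|\psi(0)-A_u-zB_u|\le C(\ell^2+2^{-m}).$$

Put $X=2^u(x-x_0)$, which is uniform on $[0,1)$. Put $V=2^{-u}Y'(x_0)$, which is $\mathcal G_u$-measurable. For each $y$ we have $\E|Y''(y)|\le2^{k+1}s_k/\delta$. Hence both $\E|z-VX|$ and $\E|V-2^{-u}Y'(x)|$ are at most $2\ell2^{k-u}\le2\ell2^{-m}$. Using also the regularity of $k$, we obtain
\begin{gather*}
\E|\psi(0)-A_u-B_uVX|\le C(\ell^2+2^{-m}),\\
\Prob(|V|<\eta_i\ell)\le\zeta+2^{1-m}/\eta_i.
\end{gather*}

Let $\widehat X=(\psi(0)-A_u)/(B_uV)$, with $\widehat X=0$ if the denominator vanishes. This variable is $\mathcal G_u$-measurable, and
$$\E\big(|\widehat X-X|;\ G,\ |V|\ge\eta_i\ell\big)\le\frac{C(\ell_0+2^{-m}/\ell_1)}{\gamma\eta_i}.$$
Choose $\ell_0$, and then $m$ in terms of $\ell_1$, so that this is at most $\zeta^2$ and $2^{1-m}/\eta_i\le\zeta$. Guess the digit $1$ exactly when $\widehat X\ge1/2$. A wrong guess implies $|X-1/2|\le\zeta$ or $|\widehat X-X|>\zeta$. On $G$ these events and the event $|V|<\eta_i\ell$ have a union of probability at most $5\zeta$.
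\end{proof}

\subsection{Counting rough scales}

\begin{lemma}\label{fisher}
Given $\gamma$ and $\eta$, every admissible sum of sufficiently large order $U$ satisfies
$$\int_{n(0)}^{n(0)+U}\varphi(t)\,dt\le10\gamma U+2R,$$
where $R$ is the number of $u\in[0,2U]$ which are not regular.
\end{lemma}

\begin{proof}
Call $u\in[0,2U)$ rough if $n(u+1)-n(u)\ge\gamma$ and $\varphi(t)>4\gamma$ for some $t\in[n(u),n(u+1)]$. The integral is at most $8\gamma U$ plus the number of rough $u$. Take $q$ and $c$ from Lemma \ref{lin}. Let $\mathcal B$ be the set of rough $u\ge q$ such that $u$ and $u-q$ are regular. At most $2R+q$ rough scales lie outside $\mathcal B$. So it suffices to derive a contradiction from $\#\mathcal B\ge\gamma U$ for large $U$.

By Lemma \ref{lin}, $v(u)-v(u-q)>c$ for $u\in\mathcal B$. Keep every $Q$th element of $\mathcal B$, where $Q=q\lceil1/\min(c,\gamma)\rceil$. We get $u_0<\dots<u_P$ in $\mathcal B$, with $P\ge\gamma U/(2Q)$ and
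\begin{equation}\label{grow}
v(u_i)\ge v(u_{i-1})+1,\qquad n(u_i)\ge n(u_{i-1})+1.
\end{equation}
The gaps $d_i=u_i-u_{i-1}$ satisfy $\sum d_i\le2U\le\Theta P$, where $\Theta=\lceil4Q/\gamma\rceil$.

\emph{Choice of constants.} Choose a negative power $\zeta$ of $2$ so small that for all $M\ge1$
\begin{equation}\label{binom}
\sum_{i\le60\zeta\Theta M/\gamma}\binom{4\Theta M}i\le2^{M/10}.
\end{equation}
This is possible by the entropy bound for binomial sums. Take $\ell_0$ from Lemma \ref{flip}. For an integer $K\ge1$ let $m=m(K)$ correspond to $\ell_1=\gamma2^{-K}\ell_0$. Fix an integer
$$M(K)\ge10mK+100m4^m+1+|\log_2\ell_0|,$$
also large in terms of $\gamma$, as required at the end of the proof.

\emph{Choice of a range of scales.} Put $K_0=1$ and $K_{l+1}=20\Theta^2M(K_l)$. For some $l<200\Theta^2$, the gaps with $K_l<d_i\le K_{l+1}$ have sum at most $P/(200\Theta)$. Write $K=K_l$, $m=m(K)$, $M=M(K)$ and $M'=5\Theta M$. These numbers are bounded in terms of $\gamma$ and $\eta$, so $P\ge10M'$ for large $U$.

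Choose $j$ uniformly from $\{M',\dots,P\}$. By Markov's inequality, each of the following events has probability at most $5/18$:
\begin{itemize}
\item $u_j-u_{j-M}>4\Theta M$;
\item the gaps $d_i\in(K,K_{l+1}]$ with $j-M'<i\le j$ have sum greater than $M/10$;
\item some $d_i$ with $j-M'<i\le j$ exceeds $K_{l+1}$.
\end{itemize}
So we can fix $j$ such that
\begin{equation}\label{run}
u_j-u_{j-M}\le4\Theta M,\qquad\sum_{j-M'<i\le j,\ d_i>K}d_i\le M/10.
\end{equation}
Fix $t\in[n(u_j),n(u_j+1)]$ with $\varphi(t)>4\gamma$. By \eqref{stop}, $\Prob(G)>\gamma$. Put $u'=u_{j-M}$.

\emph{Most digits can be guessed.} We claim that Lemma \ref{flip} applies to all but at most $2M/5$ integers $u\in[u',u_j)$. For such $u$ put $y(u)=u-t+\log_2\ell_0$. By \eqref{grow} and \eqref{run},
$$v(u_{j-M'})\le v(u_j)-M'\le y(u)<v(u_j).$$
Hence $y(u)\in[v(u_{i-1}),v(u_i))$ for some $i\in(j-M',j]$. This interval has length at most $d_i$, so it accounts for at most $d_i$ values of $u$. After excluding at most $M/10$ values we have $d_i\le K$. The scale $k=u_{i-1}$ is then regular, and it satisfies \eqref{match} by \eqref{active}.

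Next exclude the values $u>u_{j-m}$. By \eqref{run} there are at most $mK+M/10\le M/5$ of them. For the others,
$$v(u)-v(k)\ge v(u)-y(u)\ge n(u_j)-n(u)\ge m,$$
and so $u\ge k+m$.

Finally, by orthogonality of martingale increments, the squares of the left sides of \eqref{stable} have sum at most $10m$ over all $u\ge0$. So \eqref{stable} fails for at most $10m4^m\le M/10$ values. This proves the claim.

\emph{The contradiction.} Let $E$ be the event that at most $60\zeta\Theta M/\gamma$ of the guesses are wrong. There are at most $4\Theta M$ guesses, so Lemma \ref{flip} and Markov's inequality give $\Prob(G\setminus E)\le\gamma/3$.

Let $x_0$ be the left endpoint of $I_{u'}(x)$, and let $E'$ be the event
$$|W-F(x_0)|\le C2^{-n(u')}/\gamma.$$
By \eqref{incr} and $\delta\le2^{-n(u')}$, we have $\Prob(E')\ge1-\gamma/3$ for a suitable absolute $C$.

Fix the signs, $I_{u'}(x)$ and a value of $W$. Each guess is then a function of the preceding digits. So $I_{u_j}(x)$ is determined by the digits which are not guessed and the positions of the wrong guesses. By \eqref{binom}, at most $2^{2M/5}2^{M/10}=2^{M/2}$ intervals are compatible with $E$.

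Given the signs and $I_{u'}(x)$, the pair $(I_{u_j}(x),W)$ has density at most $2^{u'-u_j}/\delta$ with respect to the product of counting measure and $\leb$. Integrating over the values of $W$ allowed by $E'$, and using $t\le n(u_j)+1$ and \eqref{grow}, we get
$$\Prob(E\cap E')\le\frac C\gamma\,2^{M/2}\,2^{u'-u_j+t-n(u')}\le\frac C\gamma\,2^{M/2}\,2^{v(u')-v(u_j)}\le\frac C\gamma\,2^{-M/2}.$$
This is at most $\gamma/3$ when $M$ is large in terms of $\gamma$. Thus $\Prob(G)\le\gamma$, a contradiction.
\end{proof}

\subsection{Grouping close frequencies}\label{group}

Let $\Phi$ be as in Proposition \ref{main}. Terms with close frequencies may cancel on all of $[0,1]$, so we group them before applying Lemma \ref{fisher}.

The event in the proposition is unchanged when $\Phi$ is replaced by $-\Phi$. We may therefore give the linear term an independent sign $\eps_0$. We assign to it the frequency $0$.

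Let $\vartheta$ be independent and uniform on $[1,2)$. Group $0$ consists of the terms with frequency less than $\vartheta$. From each of them we subtract its value at $0$, which changes $\Phi$ only by a constant. For $j\ge1$, group $j$ consists of the terms with frequency in $[\vartheta+j-1,\vartheta+j)$. Let $g_j$ be the sum of group $j$, signs included. Put
$$k_j=\lfloor\log_2(j+1)\rfloor,\qquad\|g\|_{(j)}=\max_{i=0,1,2}2^{(1-i)k_j}\|g^{(i)}\|,\qquad w_j=\|g_j\|_{(j)}.$$
Non-empty groups have $k_j\le U$.

Let $F=\sum\eps_j'g_j$ with new independent signs $\eps_j'$. Up to an additive constant, $F$ has the law of $\Phi$. Let $\mathcal K$ be generated by $\vartheta$ and the old signs. Conditionally on $\mathcal K$, either $F$ is zero or it is an admissible sum of order $U$.

\begin{lemma}\label{reg}
For every $\zeta>0$ there is $\eta(\zeta)\in(0,1]$, depending only on $\zeta$, such that for every $u\ge0$ the unconditional probability of $|F_u'(x)|<\eta(\zeta)s_u$ is at most $\zeta$.
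\end{lemma}

\begin{proof}
The joint law of $F_u'(x)$ and $s_u$ is unchanged if all $\eps_j'$ are set equal to $1$, so we do this. Order the terms of $\Phi$ by the norms of their derivatives, breaking ties by the index. For fixed $\vartheta$ apply Lemma \ref{head} to $F_u'$, obtaining $h$ and $\tau$. Call the terms which contribute to $h$ leading. Write $g_j=g_{j,1}+g_{j,2}$, where $g_{j,1}$ is the sum of the leading terms of group $j$.

The sum $F_u$ contains all terms of frequency less than $\Lambda=2^{u+1}-1$, and its other terms lie in its last group. A leading term of frequency less than $\Lambda$ is among the $m$ largest terms of frequency less than $\Lambda$. This set does not depend on $\vartheta$. With probability at least $1-2/m$, all its frequencies are at distance at least $m^{-2}$ from $\vartheta+\Z$. Then leading frequencies in different groups differ by at least $m^{-2}$. Fix such a $\vartheta$.

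We claim that $\|g_{j,1}\|_{(j)}\le C(m)\|h\|$. For $j\ge1$ take a smooth function $\chi$ equal to $1$ on the convex hull of the leading frequencies of group $j$ and supported in its $m^{-2}/2$-neighbourhood. We can choose it so that the multipliers
$$\chi(\lambda)\,(i2^{-k_j}\lambda)^l,\qquad l=-1,0,1,$$
have derivatives of each order bounded independently of $j$ and of the frequencies. Their supports have bounded length. So their inverse Fourier transforms are bounded by $C(m)(1+|y|)^{-2m-2}$. Convolving them with $h$ and taking twice the real part gives $2^{k_j}g_{j,1}$, $g_{j,1}'$ and $2^{-k_j}g_{j,1}''$. The growth bound in \eqref{TN} now proves the claim. For $j=0$ use the convex hull of the leading frequencies of the group and their negatives, the values $l=0,1$, and $g_{0,1}(0)=0$.

For the other terms we have $\E\sum_{k_j\le u}\|g_{j,2}\|_{(j)}^2\le C\tau^2$. To see this, use orthogonality of the signs and the inequality
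$$\|p\|^2\le2\int_0^1(|p|^2+|p'|^2).$$
If $j\ge1$, then $g_{j,2}$ and its derivatives have the form $\operatorname{Re}(e^{ijy}p(y))$, where $p$ has frequencies in $[0,2]$. Moreover, the derivative of the $i$th term has norm comparable to $|c_i|2^{k_j}$. If $j=0$, apply the inequality to $g_{0,2}'$ and $g_{0,2}''$. Here the derivative $g$ of a single term satisfies $\|g''\|\le4\|g\|$ and $\|g'\|\le2\|g\|+\|g''\|$.

At most $m$ groups contain leading terms. By Chebyshev's inequality, $s_u\le C(m)\|h\|+m\tau$ with probability at least $1-C/m$. By Lemma \ref{head}, $s_u\le C(m)|F_u'(x)|$ with probability at least $1-Cm^{-1/4}$. It remains to take $m$ large.
\end{proof}

\subsection{End of the proof}

Let $\gamma_1>0$ be small in terms of $\gamma$, and put $\eta_i=\eta(\gamma_14^{-i})$. We use the notation of Subsection 5.1 conditionally on $\mathcal K$. We ignore the case $F=0$, in which the event of the proposition does not occur.

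By Lemma \ref{reg} and Markov's inequality, a given $u$ fails to be regular with probability at most $\sum_i\gamma_12^{-i}=\gamma_1$. So Lemma \ref{fisher} gives, for large $U$,
\begin{equation}\label{avg}
\E\int_{n(0)}^{n(0)+U}\varphi(t)\,dt\le C\gamma_1U.
\end{equation}

Write $W_t$ and $p^t$ for $W$ and $p_0$ at the parameter $t$. Put
$$H(t)=\E\big(\log(S_0\,p^t(W_t))\mid\mathcal K\big).$$
Adding independent noise increases differential entropy, and Cauchy laws form a semigroup. So $H$ is nondecreasing. Also $H(t)\le0$ for $t\le n(0)$, since $p^t\le2^t$ and $S_0=2^{-n(0)}$. We claim that
\begin{equation}\label{ent}
H(t)-H(t-1)\le C\varphi(t)^{1/4}.
\end{equation}

Fix all signs, and let $\delta=2^{-t}$, $p=p^t$ and $p_{[a]}=p(\cdot+\delta a)$. The variable $W_{t-1}$ has the law of $W_t+\delta\xi'$, with $\xi'$ an independent Cauchy variable. By Gibbs' inequality, the entropy of $W_{t-1}$ exceeds that of $W_t$ by at most
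$$\int\kappa(a)\int p\log\frac p{p_{[a]}}\,dw\,da\le\int\kappa(a)\int(p-p_{[a]})\log\frac p{p_{[a]}}\,dw\,da.$$
We have $|\log(p/p_{[a]})|\le2\log(1+|a|)$ and
$$\|p-p_{[a]}\|_{L^1}\le\min\big(2,|a|\,\delta\|p'\|_{L^1}\big)\le2\big(|a|\,\delta\|p'\|_{L^1}\big)^{1/2}.$$
So the excess is at most $C(\delta\|p'\|_{L^1})^{1/2}$. The mean of $\delta\|p'\|_{L^1}$ over the new signs is $\E|A_0|\le\varphi(t)^{1/2}$. This proves \eqref{ent}.

Let $t_*=n(0)-\log_2r\in[n(0),n(0)+U]$, so that $2^{-t_*}=rS_0$. By monotonicity and \eqref{ent},
$$H(t_*)\le C+\int_{t_*-1}^{t_*}H(t)\,dt\le C+C\int_{n(0)}^{t_*}\varphi(t)^{1/4}\,dt.$$
Put $W=W_{t_*}$, $p=p^{t_*}$ and $\Xi=\log(S_0\,p(W))$. By \eqref{avg} and H\"older's inequality, $\E\Xi\le C+C\gamma_1^{1/4}U$.

The negative part of $\Xi$ has bounded mean. Indeed, let $\tilde p$ be the Cauchy density with centre $F(0)$ and scale $S_0$. Then $\E\log^+(\tilde p(W)/p(W))\le1$, and $\E|\log(S_0\,\tilde p(W))|\le C$ by \eqref{incr} and $r\le1$. Therefore $\E\Xi^+\le C+C\gamma_1^{1/4}U$. By \eqref{incr} we also have $\E(\rho(F)^2\mid\mathcal K)\le4S_0^2$.

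Choose $\gamma_1$ small and then $U$ large. With probability at least $1-\gamma$,
$$\Xi\le\gamma U/4,\qquad\rho(F)\le US_0,\qquad|\xi|\le U.$$
On this event, $|F(y)-F(x)|<r\rho(F)$ implies $|W-F(y)|\le2UrS_0$. The formula for $p$ then gives
$$\leb\{y\in[0,1]:|F(y)-F(x)|<r\rho(F)\}\le\frac{rS_0\,p(W)}{\kappa(2U)}\le\pi(1+4U^2)e^{\gamma U/4}r.$$
For large $U$ this is at most $2^{\gamma U}r$. This proves Proposition \ref{main}, and with it Theorems A and B. \qed

\section{Symmetric coefficients and examples}

\begin{proof}[Proof of Corollary C]
If the $\eps_n$ are random signs independent of $(X_n)$, then $(\eps_nX_n)$ has the same law as $(X_n)$. Condition on $(X_n)$ and apply Theorems A and B with $a_n=|X_n|$ and $\theta_n=\arg X_n$.
\end{proof}

Consider first the Riemann-type series
$$\sum_n\eps_nn^{-s}\cos(n^px+\theta_n),\qquad p\ge1,\quad\tfrac12<s\le p+\tfrac12.$$
Here $\alpha^+=\alpha^-=(2s-1)/(2p)$, so almost surely the graph has dimension $2-(2s-1)/(2p)$. Riemann's function with random signs, $p=s=2$, gives $5/4$.

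For an irregular example take $b_n=n$. Let $a_n=1/n$ if $N_k\le n\le N_k^2$ for some $k$, where $N_k=2^{4^k}$, and let $a_n=0$ otherwise. Then $\sigma(\delta)^2$ is comparable to $\delta$ on $[N_k^{-2},N_k^{-1}]$, and to $N_k^2\delta^2+N_k^{-4}$ on $[N_k^{-4},N_k^{-2}]$. Thus $\alpha^-=1/2$ and $\alpha^+=2/3$, the latter being reached along $\delta=N_k^{-3}$. Almost surely the graph has Hausdorff dimension $4/3$ and packing dimension $3/2$.

\end{document}
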